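\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\varOmega}
\newcommand{\Ga}{\varGamma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\GL}{\mathrm{GL}^+(d)}
\newcommand{\mo}{\mathring m}
\newcommand{\TT}{\mathsf T}
\newcommand{\KK}{\mathsf K}
\newcommand{\DD}{\mathsf D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\tri}{\mathbin{\vdots}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\step}[2]{\medskip\noindent{\it Step #1: #2.}}

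\begin{document}

\begin{center}
{\Large\bf The optimal hyperviscosity exponent\\[.2em]
for finitely-strained thermo-viscoelastic magnets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study Roub\'\i\v cek's Eulerian model of a heat-conducting Kelvin--Voigt
magnet at finite strains in dimension $d=2,3$, with a viscous hyperstress
proportional to $|\nabla^2v|^{p-2}\nabla^2v$. Energy-conserving weak solutions
were known for $p>d$ under a coercivity condition which, for Landau's quartic
energy, means $p\ge4$. We remove this condition and prove existence for all
$p\ge d$. At $p=d$ the velocity need not be Lipschitz. There we assume
polynomial growth in the strain, a bounded gyromagnetic term and, if $d=2$, a
uniformly elliptic exchange coefficient. The threshold is optimal: for
$(d{+}1)/2\le p<d$, which includes linear hyperviscosity in three dimensions, we
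construct data for which the body collapses in finite time and no solution of the
same class exists.
\end{abstract}

\section{Introduction -- hyperviscosity in deforming magnets}

In a deformable ferromagnet, the motion transports and rotates the magnetization,
the magnetization produces stress, and both produce heat.
Roub\'\i\v cek \cite{R23} formulated a thermodynamically consistent Eulerian model
of this interaction, including the ferro-paramagnetic transition. Its viscous
stress contains the {\it hyperstress} $\nu_2|\nabla^2v|^{p-2}\nabla^2v$. His main
result \cite[Theorem 3.2]{R23} gives energy-conserving weak solutions if
\begin{equation}\label{old}
p>d\qquad\text{and}\qquad s\ge\frac{2p}{p-2},
\end{equation}
where $|m|^s$ is the coercivity of the stored energy in the magnetization. For
Landau's quartic energy this means $p\ge4$. If $d=3$, the growth conditions of
\cite{R23} force $s\le5$, hence $p\ge10/3$ for every energy.

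The condition $p>d$ makes the velocity Lipschitz in space and so keeps the
deformation gradient $F$ in a compact set. It is also assumed for the related
non-magnetic systems in \cite{R22,R24}. Other approaches to magnetoelastic
evolution add diffusion to the equation for $F$ \cite{BFLS}, put second gradients
into a quasistatic Lagrangian energy \cite{BNSS}, or treat short times and small
data \cite{ShSi}. We know of no global existence result for the systems of
\cite{R22,R23,R24} with $p\le d$, and of no example showing that a restriction on
$p$ is needed. This paper shows that the threshold is $p=d$:
\begin{itemize}
\item[$\oplus$] Energy-conserving weak solutions exist {\it for all $p\ge d$}, with
no relation between $s$ and $p$ (Theorem~\ref{thm1}). This includes the {\it linear}
multipolar viscosity in the plane.
\item[$\oplus$] This is {\it false for $(d{+}1)/2\le p<d$}, even for a
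frame-indifferent stored energy which blows up under compression
(Theorem~\ref{thm2}). This includes the linear multipolar viscosity in three
dimensions.
\end{itemize}
The results have the following limits:
\begin{itemize}
\item[$\ominus$] At $p=d$ we need the additional assumption \eqref{crit}, and we
obtain $F$ and $F^{-1}$ in all $L^q$ with $q<\infty$, not in $L^\infty$.
\item[$\ominus$] Non-existence refers to solutions with this integrability. The
stored energy in the example is not convex in the distortion.
\end{itemize}

The second condition in \eqref{old} is removed by a cancellation due to frame
indifference. The case $p=d$ is harder. The thermal stress is a priori only in
$L^1$, which is not in duality with $\nabla v\in W^{1,d}$. We close the dissipation
estimate by playing a logarithmic gain in the heat equation against the exponential
growth of the strain. Also, the exchange coefficient may degenerate and no
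$H^2$-estimate of $m$ is available, so the exchange stress and the chain rule for
the exchange energy need new arguments.

Several ideas are taken from earlier work. The semi-Galerkin scheme and the
order of the energy estimates follow \cite{R22,R23}, and the heat estimate is of
Boccardo--Gallou\"et type \cite{BG}. Transport by fields with exponentially
integrable gradient, with a loss of integrability, was studied in
\cite{Des,BrNg,ANS}. The borderline role of the bi-Laplacian in the plane is known
from non-resistive magnetohydrodynamics \cite{TYZ}. Density of smooth functions
for weights with Sobolev regularity is known as well, cf.\ \cite{CaFr}. We also use
Landes' time regularization \cite{Lan} and the relative-energy method, cf.\ \cite{FJN}.

\begin{center}\small
\begin{tabular}{|ll|ll|}\hline
$\varrho$, $v$ & mass density, velocity & $e(v)$, $W(v)$ & symmetric, skew part of $\nabla v$\\
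$F$, $J$ & deformation gradient, $\det F$ & $\dot z$ & $\partial_tz+(v{\cdot}\nabla)z$\\
$m$, $h$ & magnetization, magnetic field & $\mathring z$ & $\dot z-W(v)z$\\
$\theta$, $w$ & temperature, thermal energy & $\|\cdot\|_q$ & norm of $L^q(\Om)$\\
$I$, $Q$ & $[0,T]$, $I\times\Om$ & $L^\alpha(X)$ & $L^\alpha(I;X(\Om))$\\ \hline
\end{tabular}\\[.4em]
{\sl Table 1.} Basic notation.
\end{center}

Section~\ref{sec2} states the model and its energy balances. Section~\ref{sec3}
states and proves both theorems. No existence result from \cite{R23} is used.

\section{The model and its energy balances}\label{sec2}

\subsection{The thermo-magneto-mechanical system}

Let $\Om\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded domain with boundary $\Ga$
and outer normal $\mathsf n$. We write $(\nabla v)_{ij}=\partial_jv_i$. The
referential free energy is
$\varphi(F,m)+\zeta(F,m,\theta)+\frac12\kappa(F)|\nabla m|^2$. Each of
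$\varphi,\zeta,\kappa$ is {\it frame indifferent}, i.e.\ invariant under
$(F,m)\mapsto(OF,Om)$ for $O\in{\rm SO}(d)$. Put
\begin{gather*}
\TT_\varphi=\frac{\varphi_F'F^\top}J,\quad
\TT_\zeta=\frac{\zeta_F'F^\top}J,\quad
b_\varphi=\frac{\varphi_m'}J,\quad b_\zeta=\frac{\zeta_m'}J,\quad
w=\omega(F,m,\theta)=\frac{\zeta-\theta\zeta_\theta'}J,\\
a=\frac{\kappa(F)}J,\qquad Am=-\dv(a\nabla m),\qquad
\KK(F,\nabla m)=\frac{|\nabla m|^2}{2J}\kappa'(F)F^\top-a(\nabla m)^\top\nabla m,\\
\mathscr S_{ijk}=\frac a2(m_j\partial_km_i-m_i\partial_km_j),\qquad
\DD=\nu_1|e(v)|^{p-2}e(v),\qquad \mathscr H=\nu_2|\nabla^2v|^{p-2}\nabla^2v .
\end{gather*}
The system reads
\begin{subequations}\label{sys}
\begin{align}
&\dot\varrho=-\varrho\dv v,\qquad \dot F=(\nabla v)F,\label{sysF}\\
&\varrho\dot v=\dv\big({\rm sym}(\TT_\varphi{+}\TT_\zeta)+\KK+\mu_0{\rm skw}(m{\otimes}h)
+\DD-\dv(\mathscr H{+}\mathscr S)\big)-\mu_0(\nabla m)^\top h+\varrho g,\label{sysv}\\
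&\tau\mo+h_{\rm c}(F,\theta){\rm Dir}(\mo)-B(F,m,\theta)\mo+Am+b_\varphi+b_\zeta\ni\mu_0h,\label{sysm}\\
&h=h_{\rm ext}-\nabla u,\qquad \Delta u=\dv(\chi_\Om m)\ \text{ on }\R^d,\qquad
\nabla u\in L^2(\R^d),\label{sysu}\\
&\partial_tw+\dv\big(wv-\cK(F,\theta)\nabla\theta\big)
=\xi+\TT_\zeta{:}e(v)+b_\zeta{\cdot}\mo,\label{sysw}
\end{align}
\end{subequations}
with $\xi=\nu_1|e(v)|^p+\nu_2|\nabla^2v|^p+\tau|\mo|^2+h_{\rm c}|\mo|$. Here Dir is
the subdifferential of $|\cdot|$, and $B$ is a skew-symmetric matrix; the
gyromagnetic term of \cite{R23} is $B\mo=m{\times}\mo/\gamma$. The field $\nabla u$
is the orthogonal projection of $\chi_\Om m$ onto gradients, so
$\|\nabla u\|_{L^2(\R^d)}\le\|m\|_2$.

On $\Ga$ we impose $v{\cdot}\mathsf n=0$, $\partial_{\mathsf n}m=0$ and
$\cK\partial_{\mathsf n}\theta=j(t,x,\theta)+\frac12\nu_\flat|v|^p$. The remaining
conditions for $v$ are the natural Navier-type ones with a traction $f_\Ga$. That is,
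\eqref{sysv} means
\begin{equation}\label{mom}
\int_\Om\varrho\dot v{\cdot}\phi+\langle\mathscr Dv,\phi\rangle=\langle\mathscr F,\phi\rangle
\qquad\text{for }\ \phi\in V:=\{\phi\in W^{2,p}(\Om;\R^d);\ \phi{\cdot}\mathsf n=0\},
\end{equation}
where
\begin{align*}
\langle\mathscr Dv,\phi\rangle&=\int_\Om\big(\DD{:}e(\phi)+\mathscr H\tri\nabla^2\phi\big)
+\int_\Ga\nu_\flat|v|^{p-2}v{\cdot}\phi,\\
\langle\mathscr F,\phi\rangle&=\int_\Om\varrho g{\cdot}\phi+\int_\Ga f_\Ga{\cdot}\phi
-\int_\Om\Big((\TT_\varphi{+}\TT_\zeta{+}\KK){:}e(\phi)+\mathscr S\tri\nabla^2\phi
+\mu_0h{\cdot}\big((\nabla m)\phi-W(\phi)m\big)\Big).
\end{align*}
We prescribe initial values $\varrho_0,v_0,F_0,m_0,\theta_0$ and put
$w_0=\omega(F_0,m_0,\theta_0)$.

\begin{remark}[{\sl Relation to the formulation in \cite{R23}}]
The force $-\mu_0(\nabla m)^\top h$ equals the force
$\mu_0(\nabla h)^\top m-\mu_0\nabla(h{\cdot}m)$ written there. Differentiating the
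frame indifference gives
\begin{equation}\label{fi}
\TT_\varphi{:}\nabla v+b_\varphi{\cdot}\dot m=\TT_\varphi{:}e(v)+b_\varphi{\cdot}\mo,\qquad
\TT_\zeta{:}\nabla v+b_\zeta{\cdot}\dot m=\TT_\zeta{:}e(v)+b_\zeta{\cdot}\mo .
\end{equation}
Thus the skew part of $\TT_\varphi+\TT_\zeta$ cancels the stress
${\rm skw}((b_\varphi{+}b_\zeta){\otimes}m)$, and the adiabatic heat can be written
with $\mo$. In \cite{R23}, $\TT_\zeta$ is taken to be symmetric, and then
$b_\zeta{\cdot}\dot m=b_\zeta{\cdot}\mo$. The condition on $s$ in \eqref{old} served to
estimate the difference of these two terms.

The signs of the magnetic stresses and of the boundary heat flux vary between the
formulas of \cite{R23}. We have fixed them so that energy is conserved, and we give
$\nabla u$ its usual physical sign. The opposite sign of $\nabla u$ is covered too
if $s>2$, because the then negative demagnetizing energy is absorbed by $|m|^s$ in
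\eqref{E} below.
\end{remark}

\subsection{Energetics}

Let $E(z)=\frac12\int_\Om a|\nabla z|^2$, which depends on time through $a$, and put
\begin{align*}
\mathcal E&=\int_\Om\Big(\frac\varrho2|v|^2+\frac{\varphi(F,m)}J-\mu_0h_{\rm ext}{\cdot}m\Big)
+E(m)+\frac{\mu_0}2\int_{\R^d}|\nabla u|^2,\\
\mathcal P&=\int_\Om\big(\varrho g{\cdot}v-\mu_0\partial_th_{\rm ext}{\cdot}m\big)+\int_\Ga f_\Ga{\cdot}v .
\end{align*}
The {\it magneto-mechanical} and the {\it total energy balances} are
\begin{align}
\mathcal E(t)+\int_0^t\!\Big(\int_\Om\big(\xi+\TT_\zeta{:}e(v)+b_\zeta{\cdot}\mo\big)
+\int_\Ga\nu_\flat|v|^p\Big)&=\mathcal E(0)+\int_0^t\mathcal P,\label{bal1}\\
\mathcal E(t)+\int_\Om w(t)+\int_0^t\!\!\int_\Ga\Big(\frac{\nu_\flat}2|v|^p-j(\theta)\Big)
&=\mathcal E(0)+\int_\Om w_0+\int_0^t\mathcal P.\label{bal2}
\end{align}
The second is the sum of the first and of \eqref{sysw} tested by $1$. Let
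$H^2_{\rm N}$ be the space of $H^2$-fields with zero normal derivative, and let
$\cX=H^1(L^2)\cap L^2(H^2_{\rm N})$. Recall that $\cX\subset C(I;H^1)\cap L^{10}(Q)$.

\begin{proposition}\label{prop}
Let $v\in H^1(I;V\cap C^3(\overline\Om))$ and $\varrho,F\in C^1(\overline Q)$, $J>0$,
satisfy \eqref{sysF}. Then
\begin{equation}\label{chain}
\ddt E(z)=\int_\Om\big(Az{\cdot}\dot z+\KK(F,\nabla z){:}\nabla v\big)\qquad\text{for all }z\in\cX.
\end{equation}
If also $m\in\cX$, $b_\varphi\in L^2(Q)$, and \eqref{sysm}, \eqref{sysu} and \eqref{mom}
with $\phi=v(t)$ hold, with any bounded functions in place of $\TT_\zeta$ and
$b_\zeta$, then \eqref{bal1} holds with these functions.
\end{proposition}

\begin{proof}
As $a$ is Lipschitz,
$\ddt E(z)=\int_\Om(Az{\cdot}\partial_tz+\frac12\partial_ta|\nabla z|^2)$.
Green's formula gives
\[
\int_\Om Az{\cdot}(\nabla z)v=\int_\Om\Big(a(\nabla z)^\top\nabla z{:}\nabla v-\frac12\dv(av)|\nabla z|^2\Big),
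\]
and $\partial_ta+\dv(av)=\kappa'(F)F^\top{:}\nabla v/J$. This proves \eqref{chain}. The
matrix $\KK$ is symmetric by frame indifference, and
$\int_\Om Am{\cdot}W(v)m=\int_\Om\mathscr S\tri\nabla^2v$. By \eqref{fi},
$\ddt\int_\Om\varphi/J=\int_\Om(\TT_\varphi{:}e(v)+b_\varphi{\cdot}\mo)$. Now add
\eqref{mom} tested by $v$ and \eqref{sysm} tested by $\mo$. The terms with $h$ add up to
$-\mu_0\int_\Om h{\cdot}\partial_tm$, and
$\int_\Om\nabla u{\cdot}\partial_tm=\frac12\ddt\int_{\R^d}|\nabla u|^2$. This gives \eqref{bal1}.
\end{proof}

\section{The analysis -- existence and non-existence}\label{sec3}

\subsection{Weak solutions and the two theorems}

If $a,1/a\in L^1(\Om)$, let $H^1_a$ be the Hilbert space of $z\in L^2\cap W^{1,1}$ with
$\sqrt a\,\nabla z\in L^2$. We understand $A$ as the self-adjoint operator in $L^2(\Om)$
associated with the form $\int_\Om a\nabla z{:}\nabla\tilde z$ on $H^1_a$. This includes the
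Neumann condition.

\begin{definition}\label{def}
We call $(\varrho,v,F,m,u,\theta)$, with $\varrho>0$, $J>0$, $\theta\ge0$ a.e., an
{\it energy-conserving weak solution} if:
\begin{itemize}
\item[(a)] $\varrho,1/\varrho,|F|,|F^{-1}|\in L^\infty(L^q)$ for all $q<\infty$, and
$\varrho,F\in W^{1,q}(Q)$ for some $q>1$;
$v\in L^p(I;V)$ and $m\in W^{1,1}(Q)$; $\sqrt\varrho\,v,\,m,\,\sqrt a\,\nabla m\in L^\infty(L^2)$;
$\mo,Am\in L^2(Q)$; $\theta\in L^1(W^{1,1})$ and $w\in L^\infty(L^1)$.
\item[(b)] \eqref{sysF} and \eqref{sysm} hold a.e.\ together with the initial conditions for
$\varrho,F,m$, and \eqref{sysu} holds for a.a.\ $t$.
\item[(c)] For all $\phi\in C^1(I;V\cap C^2(\overline\Om))$ and $\psi\in C^1(\overline Q)$
vanishing at $t=T$, the following integrands are integrable and
\begin{gather*}
\int_0^T\langle\mathscr Dv-\mathscr F,\phi\rangle
=\int_Q\varrho v{\cdot}\dot\phi+\int_\Om\varrho_0v_0{\cdot}\phi(0),\\
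\int_Q\Big(\cK\nabla\theta{\cdot}\nabla\psi-w\dot\psi
-\big(\xi{+}\TT_\zeta{:}e(v){+}b_\zeta{\cdot}\mo\big)\psi\Big)
=\int_0^T\!\!\!\int_\Ga\Big(j(\theta){+}\frac{\nu_\flat}2|v|^p\Big)\psi+\int_\Om w_0\psi(0).
\end{gather*}
\item[(d)] The balances \eqref{bal1} and \eqref{bal2} hold for a.a.\ $t\in I$.
\end{itemize}
\end{definition}

Below, $C$ is a generic constant and $M=M(F)$ a generic {\it weight}. If $p>d$, a
weight is any continuous positive function on $\GL$. If $p\le d$, it is a function
$C(|F|+|F^{-1}|)^C$. Let $\nu_1,\nu_2,\nu_\flat,\tau,\mu_0,\delta>0$, $s\ge2$ and $q_0>d$.
Let $s_1=5$ if $d=3$, and let $s_1\ge2$ be arbitrary if $d=2$. Besides frame
indifference, we assume on $\GL\times\R^d\times[0,\infty)$:
\begin{subequations}\label{ass}
\begin{align}
&\varphi\in C^1,\quad\varphi\ge\delta(1{+}|m|^sJ),\quad
\varphi+|\varphi_F'|\le M(1{+}|m|^{s_1}),\quad|\varphi_m'|\le M(1{+}|m|^{s_1-1}),\label{assphi}\\
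&\zeta,\zeta_F',\zeta_m'\text{ continuous},\quad\zeta|_{\theta=0}=0,\quad
|\TT_\zeta|+|b_\zeta|^2\le C\big(1+(\varphi{+}\theta)/J\big),\label{asszeta}\\
&\omega\in C^1,\quad\omega|_{\theta=0}=0,\quad\delta/J\le\omega_\theta'\le M,\quad
|\omega_F'|\le M(1{+}\theta),\quad|\omega_m'|\le M,\label{assom}\\
&0<\kappa\in C^1,\quad h_{\rm c}\ge0,\ B,\ \cK\text{ continuous},\quad
\kappa+\kappa^{-1}\!+|\kappa'|+h_{\rm c}+|B|\le M,\quad\delta\le\cK\le C,\\
&j\text{ Carath\'eodory},\quad j|_{\theta=0}\ge0,\quad
-j_{\max}-C\theta\le j\le j_{\max}\in L^1(I{\times}\Ga),\\
&g\text{ measurable},\quad\|g(\cdot)\|_\infty\in L^1(I),\quad
f_\Ga\in L^{p'}(I{\times}\Ga),\quad h_{\rm ext}\in W^{1,1}(I;L^2),\\
&\varrho_0,F_0\in W^{1,q_0},\ \ \min\varrho_0>0,\ \ \min\det F_0>0,\ \
v_0\in L^2,\ \ m_0\in H^1,\ \ 0\le\theta_0\in L^1.
\end{align}
\end{subequations}
For $p>d$ these are essentially the assumptions of \cite{R23}, without the relation
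between $s$ and $p$. We have stated the lower bound on the heat capacity in the form in
which it is used there. We have also added the bounds on $\varphi$, $\varphi_F'$,
$h_{\rm c}$ and the square integrability of $h_{\rm ext}$, which make the terms of the
weak formulation integrable. In the critical case we assume moreover that
\begin{equation}\label{crit}
\text{the weights are polynomial (as above)},\quad |B|\le C,\quad
\text{and, if $d=2$,}\ \ \delta\le\frac{\kappa(F)}{\det F}\le C.
\end{equation}
For $d=3$ this admits, for instance, a constant $\kappa$ and neo-Hookean energies with a
power-type singularity at $J=0$.

\begin{theorem}[Existence for $p\ge d$]\label{thm1}
Let $p\ge d$, let \eqref{ass} hold, and let also \eqref{crit} hold if $p=d$. Then:
\begin{itemize}
\item[\rm(i)] There is an energy-conserving weak solution. It satisfies
$\varrho,F\in L^\infty(W^{1,q})\cap W^{1,p}(I;L^q)$ for all $q<d$, $\nabla m\in L^2(Q)$,
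and $\theta\in L^\mu(W^{1,\mu})$ for all $1\le\mu<(d{+}2)/(d{+}1)$.
\item[\rm(ii)] If $p>d$, one can take $q=\min(p,q_0)$ in {\rm(i)}. Moreover, $\varrho$ and $J$
are bounded away from zero, $m\in\cX$, and $\theta\in L^\infty(L^1)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Non-existence below $p=d$]\label{thm2}
Let $(d{+}1)/2\le p<d$ and let $\Om$ be the unit ball. There are $T>0$ and data satisfying
\eqref{ass} and \eqref{crit}, with $\varphi\to\infty$ as $|F|+|F^{-1}|\to\infty$, for which no
energy-conserving weak solution exists on $[0,T]$. More precisely, such a solution exists
on every shorter interval, its components $\varrho,v,F,m$ are unique, and
$\|\varrho(t)\|_{d/p}\to\infty$ as $t\to T$.
\end{theorem}

\subsection{Auxiliary results}

In this subsection and the next, the assumptions of Theorem~\ref{thm1} are in force.
Trudinger's inequality \cite{Tru} states that $\int_\Om\exp(c|\psi|^{d'})\le C$ whenever
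$\|\psi\|_{W^{1,d}}\le1$, for some $c>0$. Since
$xy\le\exp(2x^{d'})+y\ln^{1/d'}(1{+}y)$ for $x,y\ge0$, it implies
\begin{equation}\label{tru}
\int_\Om|\psi|\,y\le C\|\psi\|_{W^{1,d}}\Big(1+\int_\Om y\ln^{1/d'}(1{+}y)\Big)
\qquad\text{for every function }y\ge0.
\end{equation}

\begin{lemma}[Transport]\label{lemT}
Let $v$, $\varrho$, $F$ be smooth in space and satisfy \eqref{sysF} and
$v{\cdot}\mathsf n=0$. Put $N(t)=\|v(t)\|_{W^{2,p}}$ and let $\cN(t)\ge1+\int_0^tN^p$. Then
\begin{equation}\label{tr}
\big\||F|+|F^{-1}|+\varrho+1/\varrho\big\|_{q}+\big\||\nabla F|+|\nabla\varrho|\big\|_{\tilde q}
\le e^{C\cN(t)}\qquad\text{at time }t,
\end{equation}
for all $q<\infty$ and $\tilde q<d$ if $p=d$, and for $q=\infty$ and $\tilde q=\min(p,q_0)$ if
$p>d$. The constant depends on the initial values only through the norms and minima in
\eqref{ass}.
\end{lemma}

\begin{proof}
Let $\dot\Lambda=|\nabla v|$ and $\Lambda(0)=0$. Along trajectories, the first function in
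\eqref{tr} is at most $Ce^{C\Lambda}$. If $p>d$, then $\Lambda\le C\cN$. If $p=d$, fix $q$ and
put $q(t)=q+T-t$ and $Y(t)=\int_\Om e^{q(t)\Lambda}\ge|\Om|$. By \eqref{tru} and Young's
inequality,
\[
Y'=\int_\Om\big(-\Lambda+q(t)|\nabla v|+\dv v\big)e^{q(t)\Lambda}
\le\int_\Om\big(-\Lambda+CN(1{+}\Lambda)^{1/d'}\big)e^{q(t)\Lambda}\le C(1{+}N^d)Y.
\]
Hence $\|e^{\Lambda(t)}\|_q\le e^{C\cN(t)}$ for every $q<\infty$. Next, differentiate
\eqref{sysF} in space. For a large constant $K$, the function
$G=(|\nabla F|+|\nabla\varrho|)e^{-K\Lambda}$ satisfies
$\dot G\le-|\dv v|\,G+C|\nabla^2v|$. So $\|G(t)\|_{\min(p,q_0)}\le C\cN(t)$, and H\"older's
inequality completes the proof.
\end{proof}

\begin{lemma}[Density]\label{lemH}
Suppose that $a$ lies between two positive constants, or that $a,1/a\in L^q$ for all
$q<\infty$ and $\ln a\in W^{1,5/2}$. Then $C^\infty(\overline\Om)$ is dense in $H^1_a$.
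\end{lemma}

\begin{proof}
Only the second case needs a proof. By truncation, it suffices to approximate a bounded
$z\in H^1_a$. Let $\eta_l=\eta(\ln a/l)$, where $\eta$ is smooth, equals $1$ on $[-1,1]$ and
vanishes outside $(-2,2)$. As $\int_\Om a|\nabla\ln a|^2<\infty$, we have $\eta_lz\to z$ in
$H^1_a$. Moreover $\eta_lz\in H^1\cap L^\infty$. Take uniformly bounded smooth
$y_i\to\eta_lz$ in $H^1$ and a.e. Then $\eta_{2l}y_i\to\eta_lz$ in $H^1_a$ by dominated
convergence, since $a$ is bounded where $\eta_{2l}\ne0$. Finally,
$\eta_{2l}y_i\in W^{1,5/2}$. This space embeds into $H^1_a$ and smooth functions are dense in it.
\end{proof}

In the next lemma, $F_n\in C^1(\overline Q)$ satisfy the bounds \eqref{tr} uniformly in $n$ and
$t$, and $a_n,A_n,E_n$ correspond to $F_n$. Thus every $M(F_n)$ is bounded in $L^\infty(L^q)$
for all $q<\infty$. If $d=2$, then $a_n$ lies between two fixed positive constants. If $d=3$,
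then $\ln a_n$ is bounded in $L^\infty(W^{1,5/2})$.

\begin{lemma}[The exchange stress]\label{lemE}
Let $z_n\in L^2(H^2_{\rm N})$ satisfy $\|z_n(t)\|_2+E_n(z_n(t))\le C$. Then $z_n$ is bounded in
$L^\infty(W^{1,q})$ for all $q<2$, and:
\begin{itemize}
\item[\rm(i)] If $d=3$, then $\|z_n\|_{10}^{7/2}\le C(1+\|A_nz_n\|_2)$ for a.a.\ $t$.
\item[\rm(ii)] If $A_nz_n$ is bounded in $L^2(Q)$, then $M(F_n)|z_n||\nabla z_n|$ is bounded in
$L^\beta(Q)$ for some $\beta>d'$, and for all $\psi$
\begin{equation}\label{cac}
\int_QM(F_n)|\nabla z_n|^2|\psi|^{3/2}\le C\|\psi\|_{L^d(W^{1,d})}^{3/2}.
\end{equation}
\item[\rm(iii)] If, in addition, $F_n\to F$ in $C(I;L^1)$ and $z_n\to z$ in $L^2(Q)$, then
$A_nz_n\wto Az$, $\sqrt{a_n}\nabla z_n\to\sqrt a\nabla z$ and $\nabla z_n\to\nabla z$ in $L^2(Q)$.
Moreover,
\[
\KK(F_n,\nabla z_n){:}\psi_n\to\KK(F,\nabla z){:}\psi\quad\text{in }L^1(Q)
\]
whenever $\psi_n$ is bounded in $L^d(W^{1,d})$ and converges to $\psi$ in measure.
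\end{itemize}
\end{lemma}

\begin{proof}
The first claim is H\"older's inequality. In (i) and (ii) we omit $n$ and put $f=Az$.

(i) Testing by $|z|^{3/2}z$ gives
$\int_\Om a|z|^{3/2}|\nabla z|^2\le\|f\|_2\|z\|_5^{5/2}\le C\|f\|_2$. Hence
$\||z|^{7/4}\|_{W^{1,q}}^2\le C(1+\|f\|_2)$ for $q<2$. Take $q$ so close to $2$ that
$W^{1,q}\subset L^{40/7}$.

(ii) Let $d=3$. By (i), $M(F)|z||\nabla z|$ is bounded in $L^7(L^{8/5})$, so $\beta=8/5$ works.
Put $\chi=M_1(F)|\psi|^{3/2}$ with $M_1\ge M/a$, where $M_1$ is a polynomial weight if $p=3$ and
a constant if $p>3$. By \eqref{tr}, $\|\chi\|_{W^{1,8/3}}\le C\|\psi\|_{W^{1,3}}^{3/2}$. Testing by
$\chi z$ gives
\[
\int_\Om a|\nabla z|^2\chi\le\|f\|_2\|z\|_5\|\chi\|_{10/3}
+\big\|a|z||\nabla z|\big\|_{8/5}\|\nabla\chi\|_{8/3}.
\]
Now \eqref{cac} follows by the Cauchy--Schwarz inequality in time.

Let $d=2$. We use Meyers' estimate for the Neumann problem \cite{Gro}: there is $q_1>2$ with
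$\|z\|_{W^{1,q_1}}\le C\|Az+z\|_{(W^{1,q_1'})^*}$, where $q_1$ and $C$ depend only on $\Om$ and on
the two bounds of $a$. Thus $\nabla z$ is bounded in $L^2(L^{q_1})\cap L^\infty(L^2)$, and hence in
$L^8(L^{q_2})$ for some $q_2>2$. Both claims follow from H\"older's inequality and
$H^1\subset L^q$, $q<\infty$.

(iii) Along a subsequence, $A_nz_n\wto f$ in $L^2(Q)$. Since $a_n\to a$ in every $L^q(Q)$,
$q<\infty$, we have $\sqrt{a_n}\nabla z_n\wto\sqrt a\nabla z$ in $L^2(Q)$, and
$\int_\Om a\nabla z{:}\nabla y=\int_\Om f{\cdot}y$ for smooth $y$ and a.a.\ $t$. By
Lemma~\ref{lemH}, $f=Az$. Hence
\[
\int_Qa_n|\nabla z_n|^2=\int_QA_nz_n{\cdot}z_n\to\int_QAz{\cdot}z=\int_Qa|\nabla z|^2,
\]
so $\sqrt{a_n}\nabla z_n$ converges strongly. For measurable $S\subset Q$, H\"older's inequality and
\eqref{cac} with the weight $M^{3/2}a^{-1/2}$ give
\begin{equation}\label{ui}
\int_SM(F_n)|\nabla z_n|^2|\psi_n|\le C\Big(\int_Sa_n|\nabla z_n|^2\Big)^{1/3}.
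\end{equation}
The remaining claims follow by Vitali's theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

\step1{the approximate problem}
Let $V_n\subset V$ be nested finite-dimensional spaces of smooth fields whose union is dense
in $V$. Choose $v_{0n}\in V_n$ converging to $v_0$ in $L^2$, smooth $\varrho_{0n},F_{0n}$
converging to $\varrho_0,F_0$ in $W^{1,q_0}$, and $\theta_{0n}=\min(\theta_0,n)$. Truncate
$g$, $f_\Ga$ and $j$ at height $n$. In \eqref{mom}, \eqref{sysm} and \eqref{sysw}, multiply
$\TT_\zeta$ and $b_\zeta$ by
\[
\pi_n=\big(1+(|\TT_\zeta|+|b_\zeta|)/n\big)^{-1}.
\]
In \eqref{sysw}, replace $\xi$ by $\min(\xi,n)$. We require \eqref{mom} only for $\phi\in V_n$ and
do not discretize the other equations. We seek $v\in H^1(I;V_n)$, $m\in\cX$ and
$0\le w\in\mathcal Y:=L^2(H^1)\cap H^1(I;(H^1)^*)$. The index $n$ of the solution is omitted
until Step~6.

\step2{local solvability}
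Here $n$ is fixed and the time interval is $[0,t_*]$ with $t_*\le1$. We include the norms of
$C(I;H^1)$ and $C(I;L^2)$ in those of $\cX$ and $\mathcal Y$, respectively.

First let $v\in H^1(I;V_n)$ be given, with $F$ from \eqref{sysF}. Let $h_{\rm c}\ge0$ and a skew
$B$ be given bounded functions, and let $G\in L^2(Q)$. We claim that
\begin{equation}\label{lin}
\tau\mo+h_{\rm c}{\rm Dir}(\mo)-B\mo+Am+m\ni G,\qquad m(0)=m_0,
\end{equation}
has a unique solution $m\in\cX$. Consider the operator $\mathcal L:\mo\mapsto Am+m$ in
$L^2(Q)$, defined for $m\in\cX$ with $m(0)=m_0$; such an $m$ is determined by $\mo$. By
\eqref{chain},
\[
\int_\Om(Az+z){\cdot}\mathring z\ge\Big(\ddt-C\Big)\Big(E(z)+\frac12\|z\|_2^2\Big)\qquad\text{for }z\in\cX.
\]
So $\mathcal L$ is monotone for the scalar product weighted by $e^{-Ct}$. Since $a$ is Lipschitz,
the linear parabolic Neumann problem $\mo+Am+m=G$ is solvable in $\cX$. Hence $\mathcal L$ is
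maximal monotone. The operator $y\mapsto\tau y+h_{\rm c}{\rm Dir}(y)-By$ is maximal monotone,
strongly monotone and everywhere defined. The sum is therefore maximal and strongly monotone,
hence bijective \cite[Ch.~II]{Bre}. This proves the claim. Testing by $\mo$ and
$H^2$-regularity give $\|m\|_{\cX}\le C_0(1+\|G\|_{L^2(Q)})$.

The solution of \eqref{lin} depends continuously on the data. Indeed, let $v_i\to v$ in
$C(I;V_n)$, $G_i\to G$ in $L^2(Q)$, and $(h_{{\rm c},i},B_i)\to(h_{\rm c},B)$ boundedly a.e.
Then $F_i\to F$ in $C^1(\overline Q)$. So $m$ solves the $i$-th problem up to errors in $\mo$ and
$G$ which tend to zero in $L^2(Q)$. Testing the difference by the corotational derivative of
$m_i-m$ gives $\mo_i\to\mo$ in $L^2(Q)$, and then $m_i\wto m$ in $\cX$.

Let $\Theta(F,m,\cdot)$ be the inverse of $\omega(F,m,\cdot)$. For $F$ in a compact set,
\eqref{assom} gives
\[
C^{-1}\le\Theta_w'\le C,\qquad|\Theta_F'|\le C(1{+}w),\qquad|\Theta_m'|\le C,
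\]
and $\Theta_F',\Theta_m'$ vanish at $w=0$. Consider the convex, weakly compact set of
$(\bar v,\bar m,\bar w)\in H^1(I;V_n)\times\cX\times\mathcal Y$ with
\[
\bar v(0)=v_{0n},\qquad\|\partial_t\bar v\|_{L^2(I;V_n)}\le1,\qquad
\|\bar m\|_\cX\le R_1,\qquad\|\bar w\|_{\mathcal Y}\le R_2 .
\]
For such a triple, compute $\varrho$ and $F$ from $\bar v$, and put
$\bar\theta=\Theta(F,\bar m,\bar w^+)$. Evaluate all constitutive functions and $h$ at
$(F,\bar m,\bar\theta)$, and define a new triple as follows.
\begin{itemize}
\item $m$ solves \eqref{lin} with velocity $\bar v$ and
$G=\bar m+\mu_0h-b_\varphi-\pi_nb_\zeta$. By \eqref{assphi} and the embeddings of $\cX$,
$\|G\|_{L^2(Q)}\le C(R_1)t_*^{1/10}$.
\item $v$ solves
$\int_\Om\varrho\,\partial_tv{\cdot}\phi=\langle\mathscr F-\mathscr D\bar v,\phi\rangle
-\int_\Om\varrho(\nabla\bar v)\bar v{\cdot}\phi$ for $\phi\in V_n$. Then $|\partial_tv|\le C(R_1)$.
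\item $w$ solves the linear problem obtained from the approximate heat equation by using the
velocity $\bar v$, the rate $\mo$ just found, and the expression
$\Theta_w'\nabla w+\Theta_F'\nabla F+\Theta_m'\nabla\bar m$ in place of $\nabla\theta$. Then
$\|w\|_{\mathcal Y}\le C(R_1)+C(R_1,R_2)t_*^{1/2}$.
\end{itemize}
Choosing $R_1$, then $R_2$, and then $t_*$, we obtain a self-map. Weak convergence in our set
implies strong convergence of $\bar v$ in $C(I;V_n)$, of $\bar m$ in $L^2(H^1)$ and in
$L^q(Q)$ for $q<10$ (for $q<\infty$ if $d=2$), and of $\bar w$ in $L^2(Q)$ and $L^2(I{\times}\Ga)$.
So the map is weakly continuous, and the Schauder--Tikhonov theorem gives a fixed point.

Where $w<0$, we have $\theta=0$. There $\Theta_F',\Theta_m',\TT_\zeta,b_\zeta$ vanish and all
heat sources are non-negative. Testing by $\min(w,0)$ and using Gronwall's inequality gives
$w\ge0$. Hence the fixed point solves the approximate problem.

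The time $t_*$ depends only on $n$ and on bounds for the initial values of $v$ in $V_n$, of
$\varrho^{\pm1}$ and $F^{\pm1}$ in $C^1$, of $m$ in $H^1$, and of $w$ in $L^2$. Steps 3 and 4 bound
the energy and the dissipation on any interval of existence. For fixed $n$, this bounds all these
quantities; for $w$, test the heat equation by $w$. So the solution extends to $I$. From now on,
constants do not depend on $n$.

\step3{the energy estimate}
By Proposition~\ref{prop}, \eqref{bal1} holds with the approximate data. Since
$\min(\xi,n)\le\xi$, \eqref{bal2} holds with ``$\le$''. The mass is constant, so
$\int_\Om\varrho g{\cdot}v\le C\|g\|_\infty(1+\int_\Om\varrho|v|^2)$. The traction is absorbed by the
boundary viscosity. The terms with $h_{\rm ext}$ are controlled by
$\varphi/J\ge\delta|m|^s$. Also $|j|\le2j_{\max}-j$ and $w\ge\delta\theta/J$. Gronwall's inequality
gives
\begin{equation}\label{E}
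\sup_t\int_\Om\Big(\varrho|v|^2+\frac{\varphi+\theta}J+|m|^2+a|\nabla m|^2+w\Big)
+\int_0^T\!\!\!\int_\Ga\big(|v|^p+|j(\theta)|\big)\le C,
\end{equation}
where $j$ is the truncated flux. By \eqref{asszeta},
$\|\TT_\zeta\|_1+\|b_\zeta\|_2+\|h\|_2\le C$ at all times.

\step4{the dissipation estimate}
Put $N=\|v\|_{W^{2,p}}$ and $\cN(t)=1+\int_0^t(N^p+\|\mo\|_2^2)$. Since
$\|\nabla^2v\|_p+\|v\|_{L^p(\Ga)}$ is an equivalent norm on $V$, \eqref{bal1} and \eqref{E} give
\begin{equation}\label{D}
\cN(t)\le C+C\int_0^t\!\!\int_\Om|\TT_\zeta||\nabla v| .
\end{equation}
If $p>d$, then $\|\nabla v\|_\infty\le CN$ and hence $\cN(T)\le C$. For $p=d$ we need more
information about $\theta$. We derive it for all $p\ge d$.

Fix $\epsilon\in(0,1)$. Put $\chi(\theta)=-(1{+}\theta)^{-\epsilon}$ and
\[
X(F,m,w)=\int_0^w\chi\big(\Theta(F,m,\tilde w)\big)\,{\rm d}\tilde w
=w\chi(\theta)-\int_0^\theta\chi'(\vartheta)\,\omega(F,m,\vartheta)\,{\rm d}\vartheta .
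\]
Then $|X|\le w$ and $X_w'=\chi(\theta)$. The derivatives in $F$ and $m$ at fixed $w$ are obtained by
differentiating the last integrand. Let $S$ and $S_\Ga$ denote the bulk and boundary sources of the
approximate heat equation. Testing it by $\chi(\theta)\in L^2(H^1)$ gives
\begin{align*}
\ddt\int_\Om X+\int_\Om\cK\chi'(\theta)|\nabla\theta|^2
&=\int_\Om S\chi(\theta)+\int_\Ga S_\Ga\chi(\theta)\\
&\quad-\int_\Om\int_0^\theta\chi'(\vartheta)
\big[\omega\dv v+\omega_F'{:}\dot F+\omega_m'{\cdot}\dot m\big](F,m,\vartheta)\,{\rm d}\vartheta .
\end{align*}
The chain rule used here follows by mollifying $w$ in time, because
$w\mapsto\chi(\Theta(F,m,w))$ is continuous on the non-negative cone of $L^2(H^1)$. As $\chi<0$, the
dissipative sources have the good sign. Put $y=(1{+}\theta)^{(1-\epsilon)/2}$. By \eqref{ass},
\eqref{E} and $|\dot m|\le|\mo|+|\nabla v||m|$,
\[
\int_0^t\|\nabla y\|_2^2\le C+C\int_0^t\!\!\int_\Om\Big(\big(|b_\zeta|+M(F)\big)|\mo|
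+M(F)\big(1+|m|^{s_1}+y^2\big)|\nabla v|\Big).
\]
By Lemma~\ref{lemT} and \eqref{E}, $\|m(t)\|_{W^{1,q}}\le e^{C\cN(t)}$ for $q<2$. Writing
$y^2=((1{+}\theta)/J)^{1-\epsilon}J^{1-\epsilon}$ and using H\"older's inequality, we get
\begin{equation}\label{aux}
\|M(F)(1{+}|m|^{s_1})\|_{11/10}+\|M(F)y^2\|_{1/(1-\epsilon/2)}\le e^{C\cN(t)}.
\end{equation}
Since $\|\nabla v\|_q\le CN$ for every $q<\infty$, we conclude that
\begin{equation}\label{U}
U(t):=1+\int_0^t\|y\|_{H^1}^2\le e^{C\cN(t)} .
\end{equation}

Now let $p=d$ and $\epsilon=1/2$. Then $\|\theta\|_{3/2}\le\|y\|_6^4\le C(U')^2$. By \eqref{asszeta} and
\eqref{aux}, $\|\TT_\zeta\|_{11/10}\le e^{C\cN}(1+U')^2$. Splitting the integral at the level
$(2+\|\TT_\zeta\|_{11/10})^{22}$ and using $\|\TT_\zeta\|_1\le C$ and \eqref{U}, we obtain
\[
\int_\Om|\TT_\zeta|\ln(1{+}|\TT_\zeta|)\le C\ln\big(2+\|\TT_\zeta\|_{11/10}\big)
\le C\cN+C\ln\Big(1+\frac{U'}U\Big).
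\]
By \eqref{tru} and H\"older's inequality,
$\int_\Om|\TT_\zeta||\nabla v|\le CN\big(1+\int_\Om|\TT_\zeta|\ln(1{+}|\TT_\zeta|)\big)^{1/d'}$.
Insert this into \eqref{D} and absorb $N^d$ by Young's inequality. As
$\ln(1{+}x)\le\eta x+C_\eta$ for every $\eta>0$, we find
\[
\cN(t)\le C_\eta+C\int_0^t\cN+C\eta\ln U(t)\le C_\eta+C\int_0^t\cN+C\eta\,\cN(t),
\]
where $C$ does not depend on $\eta$. For small $\eta$, Gronwall's inequality gives $\cN(T)\le C$.

\step5{further estimates}
Now \eqref{tr} holds uniformly, and \eqref{sysF} bounds $\partial_t\varrho$ and $\partial_tF$ in
$L^p(L^{\tilde q})$. Hence $v$ and $\varrho v$ are bounded in $L^\infty(L^{3/2})$. Also, $m$ is bounded in
$L^\infty(W^{1,q})$ and $\partial_tm=\mo+W(v)m-(\nabla m)v$ in $L^2(L^q)$, for all $q<2$.

Since $B$ is bounded, \eqref{sysm} gives $\|Am\|_2\le C(1+\|\mo\|_2+\|b_\varphi\|_2)$. If $d=2$, then
$b_\varphi$ is bounded in $L^\infty(L^3)$. If $d=3$, interpolate $L^9$ between $L^{10}$ and $L^q$ with $q<6$.
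Lemma~\ref{lemE}(i) gives
\[
\|b_\varphi\|_{11/5}\le C(1+\|m\|_9^4)\le C(1+\|Am\|_2)^{\varkappa},
\]
where $\varkappa\to4\cdot\frac56\cdot\frac27=\frac{20}{21}$ as $q\to6$. So we can take $\varkappa<1$. In both
cases $Am$ is bounded in $L^2(Q)$, and $b_\varphi$ in $L^q(Q)$ for some $q>2$. In particular,
Lemma~\ref{lemE}(ii) applies to $m$.

By \eqref{aux} and \eqref{U}, $y$ is bounded in $L^\infty(L^2)\cap L^2(H^1)\subset L^{2+4/d}(Q)$ for each
$\epsilon$. Take $\epsilon$ small. Interpolation and
$|\nabla\theta|\le C(1{+}\theta)^{(1+\epsilon)/2}|\nabla y|$ bound $\theta$ in $L^1(L^{5/2})$ and in
$L^\mu(W^{1,\mu})$ for $\mu<(d{+}2)/(d{+}1)$. Together with \eqref{E} and \eqref{aux}, this shows that
\begin{equation}\label{str}
\TT_\varphi,\ \ \TT_\zeta,\ \ |b_\zeta|^2,\ \ \varphi/J,\ \ w\quad\text{are bounded in }L^3(L^q)\text{ for some }q>1.
\end{equation}
Since $5/2>d'$, the gradient $\nabla w=\omega_\theta'\nabla\theta+\omega_F'\nabla F+\omega_m'\nabla m$ is bounded
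in $L^1(Q)$. By the heat equation, $\partial_tw$ is bounded in $L^1(H^{-3})$.

\step6{compactness}
We restore the index $n$ and pass to subsequences freely. The Aubin--Lions--Simon theorem
\cite{Sim} and Step 5 give
\[
(\varrho_n,F_n)\to(\varrho,F)\ \text{ in }C(I;L^q)\ \text{ for all }q<\infty,\qquad
m_n\to m\ \text{ in }C(I;L^5),\qquad w_n\to w\ \text{ in }L^1(Q).
\]
By Fatou's lemma the limits obey \eqref{tr}; in particular $\varrho,J>0$ a.e. Moreover
$v_n\wto v$ in $L^p(I;V)$, $h_n\to h$ in $C(I;L^2)$, and $\theta_n\to\theta=\Theta(F,m,w)$ a.e.\ and weakly in
$L^\mu(W^{1,\mu})$. By Step 5 and Vitali's theorem, $\TT_\varphi$, $\pi_n\TT_\zeta$, $\varphi/J$ and $w$ converge
strongly in $L^2(L^q)$ for some $q>1$, and $b_\varphi$ and $\pi_nb_\zeta$ converge strongly in $L^2(Q)$.
Lemma~\ref{lemE}(iii) applies to $m_n$. By part (ii) of that lemma, $\mathscr S_n\to\mathscr S$ in $L^{p'}(Q)$.

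By \eqref{str} and Lemma~\ref{lemE}(ii), the functionals $\mathscr F_n$ without the gravity term are
bounded in $L^{p'}(I;V^*)$. So $t\mapsto\int_\Om\varrho_nv_n{\cdot}\phi$ is equicontinuous for each
$\phi\in V_l$. Thus $\varrho_nv_n\to\varrho v$ weakly in $L^{3/2}$, uniformly in $t$, and hence strongly in
$L^2(I;(H^1)^*)$. It follows that $\int_Q\varrho_n|v_n|^2\to\int_Q\varrho|v|^2$, and so
$\sqrt{\varrho_n}v_n\to\sqrt\varrho\,v$ in $L^2(Q)$. Therefore $v_n\to v$ in $L^p(L^{3/2})$, and by Ehrling's lemma
\[
v_n\to v\quad\text{in }L^p(W^{1,q})\ \text{ for all }q<\infty .
\]
We can now pass to the limit in \eqref{sysF} and \eqref{sysu}. Also, $W(v_n)m_n\to W(v)m$ strongly, and
$\mo_n\wto\mo$ and $\dot m_n\wto\dot m$ weakly, in $L^2(Q)$. Finally,
\begin{equation}\label{Fconv}
\int_0^T\!\langle\mathscr F_n,\phi\rangle\to\int_0^T\!\langle\mathscr F,\phi\rangle\ \ \text{ for }\phi\in W^{1,p}(I;V),
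\qquad\int_0^T\!\langle\mathscr F_n,v_n\rangle\to\int_0^T\!\langle\mathscr F,v\rangle ,
\end{equation}
and $\mathscr F$ without the gravity term belongs to $L^{p'}(I;V^*)$.

\step7{the chain rule for the limit}
We prove that
\begin{equation}\label{chainlim}
E(m(T))-E(m_0)=\int_Q\big(Am{\cdot}\dot m+\KK(F,\nabla m){:}\nabla v\big).
\end{equation}
The limit is too rough for the proof of \eqref{chain}, so we use the Moreau--Yosida envelope of $E$.
For $\lambda>0$ put $z_n=(1+\lambda A_n)^{-1}m_n$ at each time. Since $a_n$ is Lipschitz on $\overline Q$, we have
$z_n\in\cX$. Put
\[
E_n^\lambda=E_n(z_n)+\frac1{2\lambda}\|m_n-z_n\|_2^2=\frac12\int_\Om A_nz_n{\cdot}m_n .
\]
Apply \eqref{chain} to $z_n$ and use $m_n-z_n=\lambda A_nz_n$. The terms with $\dot z_n$ cancel, and we get
\begin{equation}\label{yos}
E_n^\lambda(T)-E_n^\lambda(0)=\int_Q\Big(A_nz_n{\cdot}\dot m_n+\KK(F_n,\nabla z_n){:}\nabla v_n
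+\frac12(m_n{-}z_n){\cdot}A_nz_n\dv v_n\Big).
\end{equation}
By the spectral theorem, $\|z_n\|_2$, $E_n(z_n)$ and $\|A_nz_n\|_2$ do not exceed the same quantities for
$m_n$. So Lemma~\ref{lemE} applies to $z_n$, with constants independent of $\lambda$.

For each $t$, the sequence $z_n(t)$ is bounded in $W^{1,q}$ for $q<2$, hence precompact in $L^5$. By
Lemma~\ref{lemH}, every limit point equals $z^\lambda(t):=(1+\lambda A)^{-1}m(t)$. Thus $z_n$ and
$A_nz_n=(m_n-z_n)/\lambda$ converge in $L^5$ for each $t$, and they are bounded there uniformly in $t$.
Together with Lemma~\ref{lemE}(iii), this gives \eqref{yos} for the limit functions. By Fatou's lemma,
$z^\lambda$ inherits \eqref{cac}, uniformly in $\lambda$.

Now let $\lambda\to0$. By the spectral theorem, $z^\lambda(t)\to m(t)$ in $H^1_a$ and $E^\lambda(t)\to E(m(t))$ for each
$t$, and $Az^\lambda\to Am$ in $L^2(Q)$. The term with $\KK$ converges by the argument of \eqref{ui}. The last
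term of \eqref{yos} tends to zero, because $(m-z^\lambda)\dv v\to0$ in $L^2(Q)$ by dominated convergence in
time. This proves \eqref{chainlim}.

\step8{the limit in the flow rule}
Compare \eqref{chain} for $m_n$ with \eqref{chainlim}. Since $E(m(T))\le\liminf E_n(m_n(T))$ and
$W(v_n)m_n$ converges strongly, we get
\[
\liminf_{n\to\infty}\int_QA_nm_n{\cdot}\mo_n\ge\int_QAm{\cdot}\mo .
\]
Write \eqref{sysm} as $\tau\mo_n+h_{{\rm c},n}D_n-B_n\mo_n+A_nm_n=G_n$ with $D_n\in{\rm Dir}(\mo_n)$. Here
$G_n\to G$ and $h_{{\rm c},n}\to h_{\rm c}$ in $L^2(Q)$, $B_n\to B$ boundedly a.e., and $D_n\to D$ weakly* with
$|D|\le1$. Hence $\tau\mo+h_{\rm c}D-B\mo+Am=G$, and
\[
\limsup_{n\to\infty}\int_Q\big(\tau|\mo_n|^2+h_{{\rm c},n}|\mo_n|\big)\le\int_Q(G-Am){\cdot}\mo
=\int_Q\big(\tau|\mo|^2+h_{\rm c}D{\cdot}\mo\big).
\]
Both terms on the left are weakly lower semicontinuous, and $D{\cdot}\mo\le|\mo|$. Therefore $\mo_n\to\mo$
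strongly in $L^2(Q)$ and $h_{\rm c}D{\cdot}\mo=h_{\rm c}|\mo|$ a.e. This is \eqref{sysm}.

\step9{the limit in the momentum equation}
Let $\mathscr Dv_n\wto\Xi$ in $L^{p'}(I;V^*)$, and let $P_T$ be the weak limit of $\varrho_nv_n(T)$. By
\eqref{Fconv} and density, all $\phi\in W^{1,p}(I;V)$ satisfy
\begin{equation}\label{momlim}
\int_\Om\big(P_T{\cdot}\phi(T)-\varrho_0v_0{\cdot}\phi(0)\big)+\int_0^T\langle\Xi-\mathscr F,\phi\rangle
=\int_Q\varrho v{\cdot}\dot\phi .
\end{equation}
Subtracting the continuity equation tested by $|\phi|^2/2$, we get
\begin{align*}
&\int_\Om\Big(P_T{\cdot}\phi(T)-\frac{\varrho(T)}2|\phi(T)|^2\Big)
-\int_\Om\varrho_0\Big(v_0{\cdot}\phi(0)-\frac12|\phi(0)|^2\Big)\\
&\hspace{14em}+\int_0^T\langle\Xi-\mathscr F,\phi\rangle=\int_Q\varrho(v-\phi){\cdot}\dot\phi .
\end{align*}
The first integral is at most $\liminf\frac12\int_\Om\varrho_n|v_n|^2(T)$. Following \cite{Lan}, let $\phi_i$ solve
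$\partial_t\phi_i=i(v-\phi_i)$, with $\phi_i(0)\in V$ chosen so that $\phi_i(0)\to v_0$ in $L^2$ and
$\|\phi_i(0)\|_V^p/i\to0$. Then $\phi_i\to v$ in $L^p(I;V)$, and $\phi_i$ is bounded in $L^\infty(L^{3/2})$. The latter
bound lets the gravity term converge by dominated convergence. On the right-hand side,
$\varrho(v-\phi_i){\cdot}\partial_t\phi_i\ge0$, while
\[
\Big|\int_Q\varrho(v-\phi_i){\cdot}(\nabla\phi_i)v\Big|
\le\|\varrho v\|_{L^\infty(L^{3/2})}\|v-\phi_i\|_{L^2(L^\infty)}\|\nabla\phi_i\|_{L^2(L^3)}\to0.
\]
Hence
\[
\liminf_{n\to\infty}\frac12\int_\Om\varrho_n|v_n|^2(T)-\frac12\int_\Om\varrho_0|v_0|^2
+\int_0^T\langle\Xi-\mathscr F,v\rangle\ge0 .
\]
Compare this with \eqref{mom} tested by $v_n$, and use \eqref{Fconv}. We obtain
$\limsup\int_0^T\langle\mathscr Dv_n,v_n\rangle\le\int_0^T\langle\Xi,v\rangle$. As $p\ge2$, the operator $\mathscr D$ is
uniformly monotone on $V$. So $v_n\to v$ strongly in $L^p(I;V)$ and $\Xi=\mathscr Dv$. Thus \eqref{momlim} gives
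the required momentum identity.

\step{10}{the heat equation and the energy balances}
By Steps 6, 8 and 9, $\xi_n$, $\min(\xi_n,n)$, the adiabatic terms and $w_nv_n$ converge in $L^1(Q)$. The flux
$\cK\nabla\theta_n$ converges weakly. The traces of $\theta_n$ converge in $L^1(I{\times}\Ga)$, by interpolation between
$L^1(Q)$ and $L^\mu(W^{1,\mu})$ with $\mu>1$. Hence the boundary sources converge too, and the heat equation holds
in the limit. Each term of $\mathcal E_n$, as well as $\int_\Om w_n$, converges in $L^1(I)$. So \eqref{bal1} and the heat
equation tested by $1$ pass to the limit for a.a.\ $t$. This gives \eqref{bal1}, \eqref{bal2} and part (i).

Let $p>d$. Then \eqref{tr} holds with $q=\infty$ and $\tilde q>d$. In the identity
$\Delta m_n=-A_nm_n/a_n-(\nabla m_n)\nabla\ln a_n$, the $L^2$-norm of the last term is at most
$\eta\|m_n\|_{H^2}+C_\eta\|m_n\|_{H^1}$ for every $\eta>0$. So $m_n$ is bounded in $L^2(H^2_{\rm N})$. The other claims
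of (ii) follow from \eqref{tr}, \eqref{E} and the formula for $\partial_tm$ in Step 5. \qed

\subsection{Proof of Theorem~\ref{thm2}}

We prescribe a self-similar collapse and then find a stored energy which drives it. In this subsection,
$r=|x|$ and $\hat x=x/r$. We take
\begin{gather*}
\varphi=\Phi(\mathcal I(F))+J-\ln J+|m|^4J\quad\text{with }\ \mathcal I(F)=|F|^2J^{-2/d},\qquad
\zeta=\theta(1-\ln\theta),\qquad\kappa=J,\\
\cK=\theta_0=1,\qquad\text{and}\qquad h_{\rm c},\ B,\ j,\ f_\Ga,\ h_{\rm ext},\ m_0\ \text{ all zero}.
\end{gather*}
It remains to choose $\Phi$, $g$, $T$, $\varrho_0$, $v_0$ and $F_0$.

\step1{the motion}
Let $\gamma>0$ solve
\begin{equation}\label{gam}
\big(d-2+(p{-}1)\gamma\big)(\gamma+2)=3(d-1).
\end{equation}
Since $p<d$, we can choose $k>1$ and $\alpha\in(0,\frac12)$ such that
\begin{equation}\label{scal}
d\Big(1-\frac1k\Big)=p+\alpha(p-1).
\end{equation}
Let $\Sigma:(0,\infty)\to(1,k)$ be smooth with $\Sigma'>0$, and such that $\Sigma(\eta)=1+\eta^{1+\gamma}$ for small $\eta$ and
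$\Sigma(\eta)=k-\eta^{-\alpha}$ for large $\eta$. Let $Z>0$ solve $\eta Z'/Z=1/\Sigma$. Then
\begin{equation}\label{Z}
Z=c\,\eta\,\Sigma^{-1/(1+\gamma)}\ \text{ for small }\eta,\qquad
Z=c'\eta^{1/k}\,\Sigma^{1/(k\alpha)}\ \text{ for large }\eta .
\end{equation}
Put $\ell(t)=(k\alpha(T{-}t))^{1/\alpha}$, $\eta=r/\ell$, and
\[
v=-\Upsilon(t,r)\,x\qquad\text{with}\qquad\Upsilon=\ell^{-\alpha}\big(k-\Sigma(\eta)\big)\ \text{ for }r\le\tfrac12 .
\]
If $T$ is small, then $\Upsilon=r^{-\alpha}$ on $[\frac14,\frac12]$. Extend $\Upsilon$ smoothly to $[\frac14,1]$, independently of $t$, so
that $\Upsilon'<0$ and so that $\Upsilon$ is a multiple of $1/r-1$ near $r=1$. Here and below, primes on functions of $(t,r)$
denote $r$-derivatives.

Let $R(t,r)$ be transported by $v$, with initial value $\ell(0)^{1/k}Z(r/\ell(0))$. Since $\ell_t/\ell=-k\ell^{-\alpha}$, the function
$\ell^{1/k}Z(\eta)$ solves the transport equation for $r\le\frac12$. All particles move inwards. For small $T$, those in
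$\{r\le\frac38\}$ have therefore never been in $\{r>\frac12\}$. So $R=\ell^{1/k}Z(\eta)$ for $r\le\frac38$. The fields
\[
F=\big(\nabla(R\hat x)\big)^{-1}=\frac rR\big(\mathbb I+(\sigma{-}1)\,\hat x{\otimes}\hat x\big),\qquad
\sigma=\frac R{rR'},\qquad\varrho=\frac1J=\frac{R^d}{\sigma r^d}
\]
solve \eqref{sysF}. By \eqref{Z}, they are $C^1$ for $t<T$, and we take $\varrho_0,v_0,F_0$ as their initial values. On
$\{r\ge\frac14\}$ they remain smooth up to $t=T$, with $J$ bounded away from zero. For $r\le\frac38$ we have
\begin{equation}\label{J}
\sigma=\Sigma(\eta),\qquad J=\ell^{\,d(1-1/k)}J_1(\eta)\ \text{ with }\ J_1=\Sigma\,(\eta/Z)^d,
\qquad J\simeq(\ell+r)^{p+\alpha(p-1)} .
\end{equation}
In particular, $\|\varrho(t)\|_{d/p}\to\infty$ as $t\to T$.

\step2{the stored energy}
Put $P=-\Upsilon'>0$ and $H=rP'+2P$. In a polar frame, $\nabla^2v$ has one component equal to $H$ and $3(d{-}1)$ components
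equal to $P$; the others vanish. Note that $H=0$ near $r=1$. For $\phi=\lambda(r)x$ with $\lambda(1)=0$, an integration by parts
gives $\int_\Om\mathscr H\tri\nabla^2\phi=\int_\Om\mathcal Q\lambda'$, where
\[
\mathcal Q=\nu_2\Big(|\nabla^2v|^{p-2}\big(2H+3(d{-}1)P\big)-r^{1-d}\big(r^d|\nabla^2v|^{p-2}H\big)'\Big).
\]
For $r\le\frac12$ we have $\mathcal Q/r=\ell^{-p-\alpha(p-1)}\mathcal Q_1(\eta)$ with a smooth function $\mathcal Q_1$ on $(0,\infty)$. By \eqref{gam},
$\mathcal Q_1=0$ for small $\eta$. By homogeneity, $\mathcal Q_1$ is a multiple of $\eta^{-p-\alpha(p-1)}$ for large $\eta$.

Along our motion, $\mathcal I(F)=\iota(\sigma):=(\sigma^2+d-1)\sigma^{-2/d}$, and
$\iota'(\sigma)=\frac{2(d-1)}d(\sigma^2-1)\sigma^{-1-2/d}$. For $m=0$,
\[
\TT_\varphi=\frac{2\Phi'(\iota(\sigma))(\sigma^2{-}1)}{\sigma^{2/d}J}\Big(\hat x{\otimes}\hat x-\frac1d\mathbb I\Big)
+\Big(1-\frac1J\Big)\mathbb I .
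\]
We have $\int_\Om\dv\phi=0$. Since $(R^d)'=d\,r^{d-1}/J$, we also have
$-\int_\Om\dv\phi/J=\int_\Om r\lambda'(\sigma-1)/J$. Therefore
\begin{equation}\label{Y}
\int_\Om\big(\mathscr H\tri\nabla^2\phi+\TT_\varphi{:}\nabla\phi\big)=\int_\Om Yr\lambda',\qquad
Y=\frac{\mathcal Q}r+\frac{\sigma\iota'(\sigma)\Phi'(\iota(\sigma))+\sigma-1}J .
\end{equation}
By \eqref{scal} and \eqref{J}, $Y$ vanishes for $r\le\frac38$ and all $t<T$ if we define
\[
\Phi'(\iota(\sigma))=\frac{1-\sigma-J_1(\eta)\mathcal Q_1(\eta)}{\sigma\iota'(\sigma)}\qquad\text{for }\ \sigma=\Sigma(\eta)\in(1,k).
\]
The right-hand side is a smooth function of $\sigma$ on the closed interval $[1,k]$. Indeed, near $\sigma=1$ we have
$\mathcal Q_1=0$ and the factor $\sigma-1$ cancels. Near $\sigma=k$, \eqref{scal} and \eqref{Z} show that $J_1\mathcal Q_1$ is a multiple of a
power of $\sigma$. Extend this function smoothly to $[1,\infty)$ so that it equals $1$ for large $\sigma$, and choose the primitive $\Phi$
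non-negative.

The function $\sqrt{\mathcal I(F)-d}$ is locally Lipschitz, being the square root of a smooth non-negative function. Hence so is
$\iota^{-1}(\mathcal I(F))\in[1,\infty)$. Consequently $\varphi$ is $C^1$ with a locally Lipschitz derivative. It is frame indifferent, satisfies
\eqref{assphi} with $s=4$ and polynomial weights, and tends to infinity as $|F|+|F^{-1}|\to\infty$.

\step3{the load}
Define
\[
g=\dot v-J\dv\DD-Jr^{-d}(r^dY)'\,\hat x .
\]
By \eqref{Y}, the identity \eqref{mom} holds for radial test fields. Our fields are equivariant under ${\rm O}(d)$, so averaging
over this group gives \eqref{mom} for all test fields.

The function $g$ is bounded on $Q$. On $\{r\ge\frac14\}$ this holds because $e(v)$ and $\nabla^2v$ do not vanish there and $Y$ is
Lipschitz, uniformly in $t$. On $\{r\le\frac38\}$ we have $Y=0$, $|e(v)|\simeq(\ell+r)^{-\alpha}$ and
$|\nabla^2v|\le C(\ell+r)^{-\alpha-1}$. So there
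\[
|\dot v|\le C(\ell+r)^{1-2\alpha},\qquad J|\dv\DD|\le C(\ell+r)^{p-1}.
\]
Thus the data satisfy \eqref{ass} and \eqref{crit}. On $[0,T']$ with $T'<T$, take $m=0$ and $u=0$. Then \eqref{sysw} is a linear
uniformly parabolic equation for $\theta$ with a bounded non-negative source. Its solution completes our motion to an
energy-conserving weak solution on $[0,T']$.

\step4{uniqueness}
Denote the motion just constructed by $(\bar\varrho,\bar v,\bar F)$. Let $(\varrho,v,F,m,u,\theta)$ be any energy-conserving weak
solution on $[0,T']$ with the same data. Constants may now depend on $T'$ and on both solutions.

First we show that $m=0$. We have $v\in L^2(L^\infty)$. For $d=3$ this follows from $p\ge2$. For $d=2$ it follows from
$v\in L^\infty(L^{3/2})$ and $\|v\|_\infty\le C\|v\|_{3/2}^{1/3}\|v\|_{W^{2,3/2}}^{2/3}$. Since $a=1$, testing \eqref{sysm} by $m$ gives
\[
\frac\tau2\ddt\|m\|_2^2+\|\nabla m\|_2^2\le\tau\|v\|_\infty\|\nabla m\|_2\|m\|_2+\mu_0\|m\|_2^2 .
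\]
So $m=0$ by Gronwall's inequality.

By Definition~\ref{def}(a), the Sobolev chain rule applies to $C^1$-functions of $(\varrho,F)$ whose derivatives are bounded by
polynomials in $\varrho^{\pm1}$ and $|F^{\pm1}|$. It gives $\varrho=1/J$ and
$\ddt\int_\Om\varphi(F,0)/J=\int_\Om\TT_\varphi{:}\nabla v$. Hence \eqref{bal1} reduces to the balance of kinetic energy. From this
balance, subtract the weak momentum equation tested by $\bar v$, and add the continuity equation tested by $|\bar v|^2/2$. Then use
\eqref{mom} for $\bar v$, tested by $z=v-\bar v$. With $\bar{\mathsf a}=\partial_t\bar v+(\nabla\bar v)\bar v$ and
$\mathcal R=\langle\mathscr Dv-\mathscr D\bar v,z\rangle\ge0$, we get for a.a.\ $t$
\begin{align}
\frac12\int_\Om\varrho|z|^2(t)+\int_0^t\mathcal R
=\int_0^t\!\!\int_\Om\Big((\varrho-\bar\varrho)(g-\bar{\mathsf a}){\cdot}z-\varrho z{\cdot}(\nabla\bar v)z
-\big(\TT_\varphi(F)-\TT_\varphi(\bar F)\big){:}\nabla z\Big).\label{rel}
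\end{align}

Choose $\epsilon_0>0$ such that the closed $\epsilon_0$-neighbourhood of the range of $\bar F$ lies in $\GL$. Put
$\Psi=\int_\Om\varrho\min(|F-\bar F|^2,\epsilon_0^2)$. On the set where $|F-\bar F|<\epsilon_0$, the fields $F$, $\varrho$, $1/\varrho$ are bounded, and
$\TT_\varphi$ and $1/\det$ are Lipschitz functions of $F$. The complement has $\varrho$-measure at most $\Psi/\epsilon_0^2$, and
$(1+\varrho+|\TT_\varphi(F)|)\varrho^{-1/2}\in L^\infty(L^6)$. Hence H\"older's inequality gives
\[
\|\TT_\varphi(F)-\TT_\varphi(\bar F)\|_{3/2}+\|\varrho-\bar\varrho\|_{3/2}\le C\Psi^{1/2}.
\]
The convective derivative of $F-\bar F$ along $v$ equals $(\nabla\bar v)(F-\bar F)+(\nabla z)F-(z{\cdot}\nabla)\bar F$. Therefore
\[
\Psi'\le C\Psi+C\Psi^{1/2}\|z\|_{W^{1,3}},\qquad\Psi(0)=0 .
\]

It remains to bound $z$ by $\mathcal R$. Since $1/\varrho\in L^\infty(L^1)$, we have
$\|z\|_{W^{1,3}}\le C(\|\nabla^2z\|_{3/2}+\|\sqrt\varrho\,z\|_2)$. Moreover,
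\[
\mathcal R\ge c\int_\Om\big(|\nabla^2v|+|\nabla^2\bar v|\big)^{p-2}|\nabla^2z|^2 .
\]
If $d=2$, then $\frac32\le p<2$, and H\"older's inequality gives
$\|\nabla^2z\|_{3/2}^2\le C(1+\|v\|_V)^{2-p}\mathcal R$. If $d=3$, then $2\le p<3$ and \eqref{gam} gives $\gamma\le1$. So
$|\nabla^2\bar v|\ge P\ge cr$. As $\int_\Om r^{-3(p-2)}<\infty$, H\"older's inequality gives $\|\nabla^2z\|_{3/2}^2\le C\mathcal R$. In both cases
$\|\nabla^2z\|_{3/2}^2\le\varpi\mathcal R$ with some $\varpi\in L^1(0,T')$.

Add \eqref{rel} and the integrated inequality for $\Psi$, and absorb $\mathcal R$ by Young's inequality. This gives
\[
\Big(\int_\Om\varrho|z|^2+\Psi\Big)(t)\le C\int_0^t(1+\varpi)\Big(\int_\Om\varrho|z|^2+\Psi\Big).
\]
By Gronwall's inequality, $(\varrho,v,F)=(\bar\varrho,\bar v,\bar F)$. A solution on $[0,T]$ would thus have
$\|\varrho(t)\|_{d/p}\to\infty$ as $t\to T$, which contradicts Definition~\ref{def}(a). \qed

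\begin{remark}[{\sl The critical case in the plane}]
The bounds on $\kappa/\det F$ in \eqref{crit} are used only in Lemmas~\ref{lemH} and~\ref{lemE}. They hold for the intensive exchange
coefficient $\kappa=c\det F$ mentioned in \cite{R23}, but not for a constant $\kappa$. For $d=3$ they are not needed, because
$\nabla\ln a$ is then integrable with an exponent above $2$. We do not know whether they can be dropped for $p=d=2$.
\end{remark}

\begin{remark}[{\sl Below the threshold}]
Steps 1--3 of the last proof give a collapsing solution for every $1<p<d$. The restriction $p\ge(d{+}1)/2$ enters only in the
uniqueness argument. We leave open whether solutions exist for $p<d$ in a class allowing less integrable strains, or for
polyconvex stored energies.
\end{remark}

\end{document}
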